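\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\spa}{span}

\allowdisplaybreaks[3]
\begin{document}

\title{Prescribed hypercyclic subspaces on Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menet proved that every separable infinite-dimensional Fr\'echet space $X$ supports a mixing operator with a hypercyclic subspace. We ask which closed subspaces $M$ of $X$ can be prescribed as this subspace. If $X$ has no continuous norm, we give a complete characterization, and we show that $X$ always supports a mixing and chaotic operator with a frequently hypercyclic subspace. If $X$ has a continuous norm, we show that $M$ can be prescribed whenever $X/M$ is infinite-dimensional and not isomorphic to $\omega$. This condition cannot be weakened in general: we exhibit a real nuclear K\"othe space on which it is also necessary.
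\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $\K$ is $\R$ or $\C$, $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$ and $\omega=\K^{\Z_+}$. The letter $X$ stands for a separable infinite-dimensional Fr\'echet space over $\K$, with an increasing fundamental sequence of seminorms $(p_j)_{j\ge1}$. We put $Z_0=X$ and $Z_j=\ker p_j$. Operators are linear and continuous, and $f\otimes v$ is the map $x\mapsto f(x)v$.

A vector is hypercyclic for an operator $T$ on $X$ if its orbit is dense. It is frequently hypercyclic if its orbit visits each non-empty open set along a set of times of positive lower density. A (frequently) hypercyclic subspace is a closed infinite-dimensional subspace whose non-zero vectors are all (frequently) hypercyclic. The operator $T$ is mixing if, for any non-empty open sets $U$ and $V$, the set $T^k(U)$ meets $V$ for all large $k$. It is chaotic if it has a hypercyclic vector and a dense set of periodic points.

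The operators with a hypercyclic subspace on a complex Banach space were characterized by Gonz\'alez, Le\'on and Montes \cite{GLM} in the weakly mixing case, and recently by Barbosa \cite{Barbosa} in general. Such operators exist on Banach spaces by Le\'on and Montes \cite{LM}, on Fr\'echet spaces with a continuous norm by Bernal \cite{Bernal} and Petersson \cite{Petersson}, and on $\omega$ by B\`es and Conejero \cite{BC}. Menet \cite[Theorem 2.8]{Menet} completed these results by proving that every $X$ supports a mixing operator with a hypercyclic subspace. Following him, we say that a closed infinite-dimensional subspace $M$ is of type $1$ if $M\cap Z_j=\{0\}$ for some $j$, and of type $2$ otherwise.

In Menet's theorem the subspace is produced by the proof. On the other hand, Grivaux \cite{Grivaux} and Albanese \cite{Albanese} showed that, in the presence of a continuous norm, any countable dense linearly independent set can be prescribed as an orbit. We study the corresponding question for subspaces: given $M\subset X$, is there a mixing operator for which $M$ is a hypercyclic subspace? The answer depends on which of the following four classes contains $X$:
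\begin{enumerate}[(I)]
\item $X$ has a continuous norm;
\item each $Z_j$ has finite codimension, that is, $X\cong\omega$;
\item $X$ is in neither of the previous classes and $\dim Z_j/Z_{j+1}<\infty$ for all large $j$, that is, $X\cong Y\times\omega$ with $Y$ of class (I);
\item $\dim Z_j/Z_{j+1}=\infty$ for infinitely many $j$.
\end{enumerate}

Section~\ref{type1} deals with subspaces of type $1$. We show that such a subspace $M$ can be prescribed if $X/M$ is infinite-dimensional and not isomorphic to $\omega$ (Theorem~\ref{thm norm}). If $X$ has no continuous norm, no condition on $X/M$ is needed, the operator can be taken chaotic, and $M$ can be made frequently hypercyclic (Theorem~\ref{thm fhc}). Hence every separable Fr\'echet space without continuous norm supports a mixing and chaotic operator with a frequently hypercyclic subspace. The existence theorems for chaotic and frequently hypercyclic operators in \cite{DFGP} assume an unconditional basis or decomposition, and some Banach spaces support no frequently hypercyclic operator \cite{Shkarin}.

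Section~\ref{type2} deals with subspaces of type $2$, and leads in Section~\ref{charac} to a complete answer for spaces without continuous norm (Theorem~\ref{thm main}). The closed infinite-dimensional subspaces which can be prescribed are those of infinite codimension in class (II), those of type $1$ in class (III), and all of them in class (IV). The remaining subspaces are not hypercyclic for any operator.

In Section~\ref{sharp}, we return to class (I). One might expect infinite codimension to be sufficient there, as it is for Banach spaces. We disprove this by giving a real nuclear K\"othe space on which the condition of Theorem~\ref{thm norm} is necessary (Theorem~\ref{thm sharp}). We do not know a complex example.

We use without comment the following classical facts (see \cite[Section 2.6]{PB}). An infinite-dimensional Fr\'echet space is isomorphic to $\omega$ exactly when all its continuous seminorms have kernels of finite codimension. A Fr\'echet space without continuous norm contains a copy of $\omega$, and a non-normable one has $\omega$ as a quotient. Closed subspaces of $\omega$ are complemented, and $\omega$ is the algebraic dual of $\omega'$. We also use that $P(T)$ has dense range when $T$ is hypercyclic and $P$ is a non-zero polynomial (see \cite{GP}). Thus the forms $f\circ T^k$, $k\ge0$, are then linearly independent for each $f\in X'\setminus\{0\}$.

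\section{Prescribed hypercyclic subspaces of type $1$}\label{type1}

In both theorems of this section, we first construct a mixing operator $R$ and then an automorphism $U$ of $X$ which maps $M\setminus\{0\}$ into the set of hypercyclic vectors of $R$. The required operator is $U^{-1}RU$. Note that if a continuous seminorm $p$ is a norm on $M$, then separability and the Hahn--Banach theorem give linear forms $g_j$ on $X$, $j\ge1$, such that
\begin{equation}\label{eq g}
|g_j|\le p\quad\text{and}\quad M\cap\bigcap_j\ker g_j=\{0\}.
\end{equation}

\subsection{Perturbations of the identity}

The construction of $U$ in the next proof is a form of Chan's argument with left multiplication operators \cite{Chan}.

\begin{theorem}\label{thm norm}
Let $M$ be a subspace of type $1$ of $X$ such that $X/M$ is infinite-dimensional and not isomorphic to $\omega$. Then $M$ is a hypercyclic subspace for some mixing operator on $X$.
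\end{theorem}
\begin{proof}
Some continuous seminorm on $X/M$ has a kernel of infinite codimension. We can thus choose a continuous seminorm $p$ on $X$ which is a norm on $M$ and for which the space $F$ of $p$-continuous forms vanishing on $M$ is infinite-dimensional. The closed subspace $M_1=\bigcap_{f\in F}\ker f$ has infinite codimension, so there is a dense sequence $(y_n)$ in $X$ which is linearly independent modulo $M_1$.

We successively put $x_n=y_n-\sum_{k<n}f_k(y_n)x_k$ and choose $f_n\in F$ with $f_n(x_k)=\delta_{n,k}$ for $k\le n$. The system $(x_n,f_n)$ is biorthogonal and the $x_n$ span a dense subspace. For sufficiently small $\varepsilon_n>0$, the series
\[K=\sum_{n\ge1}\varepsilon_nf_{n+1}\otimes x_n\]
defines an operator. It vanishes on $M$, and $x_n\in\ker K^n\cap K^n(X)$. By a theorem of Grivaux and Shkarin \cite[Theorem 2.2]{BM}, $I+K$ is mixing whenever the spaces $\ker K^n\cap K^n(X)$ span a dense subspace. So $R=I+K$ is mixing and fixes each point of $M$.

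Let $R$ act coordinatewise on the separable Fr\'echet space $\ell^1(X)$ of absolutely summable sequences in $X$. This action is mixing, because finite direct sums of $R$ are mixing and finitely supported sequences are dense. It therefore has a hypercyclic vector $(v_j)$ with $\theta:=\sum_jp(v_j)<1$. With $(g_j)$ as in \eqref{eq g}, let $N=\sum_jg_j\otimes v_j$. For each continuous seminorm $q$ and each $k\ge1$, we have $q(N^kx)\le\theta^{k-1}p(x)\sum_jq(v_j)$. Hence $U=I+N$ is an automorphism.

If $x\in M\setminus\{0\}$, the map $(z_j)\mapsto\sum_jg_j(x)z_j$ is a continuous surjection from $\ell^1(X)$ onto $X$ which intertwines the two actions of $R$. Thus $Nx$ is hypercyclic for $R$. Since $R^kUx=x+R^kNx$, so is $Ux$.
\end{proof}

\begin{cor}
In a separable Banach space, each closed subspace of infinite dimension and infinite codimension is a hypercyclic subspace for some mixing operator.
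\end{cor}

\subsection{Chaotic operators and frequently hypercyclic subspaces}

When $X$ has no continuous norm, we can store the whole future of an orbit in a copy of $\omega$.

\begin{theorem}\label{thm fhc}
Suppose that $X$ has no continuous norm. Then each subspace $M$ of type $1$ is a frequently hypercyclic subspace for some mixing and chaotic operator on $X$.
\end{theorem}
\begin{proof}
Let $p$ be a continuous seminorm which is a norm on $M$. The space $\ker p$ has no continuous norm, so it contains a copy $W$ of $\omega$, with canonical basis $(e_k)_{k\ge0}$. Since $W\cap M=\{0\}$, the restrictions to $W$ of the forms in $M^\perp$ separate the points of $W$. As $W$ is the algebraic dual of $W'$, these restrictions fill $W'$. Extending the coordinates of $W$ to elements of $M^\perp$, we obtain a topological decomposition $X=Y\oplus W$ with $M\subset Y$.

The space $Y$ contains $M$, so it is infinite-dimensional and not isomorphic to $\omega$. By a lemma of Bonet and Peris \cite{BP} (see \cite[Lemma 2.7]{Menet}), there are a null sequence $(x_n)_{n\ge1}$ with dense span in $Y$ and an equicontinuous sequence $(f_n)$ in $Y'$ such that $f_m(x_n)=0$ for $m\ne n$ and $0<f_n(x_n)<1$. The operator $A=\sum_n2^{-n}f_n\otimes x_{n+1}$ satisfies $Ax_n=c_nx_{n+1}$ with $0<c_n\le1/2$. Consequently $(2^kA^ky)_k$ is bounded for each $y\in Y$. We put $e_{-k}=A^{k-1}x_1$ for $k\ge1$ and
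\[R\Big(y+\sum_{k\ge0}z_ke_k\Big)=Ay+\sum_{k\ge0}z_ke_{k-1}\qquad(y\in Y).\]
Then $Re_k=e_{k-1}$ for all $k\in\Z$, the $e_k$ span a dense subspace of $X$, and
\begin{equation}\label{eq sum}
\sum_{k\in\Z}|k|\,q(e_k)<\infty\quad\text{for each continuous seminorm }q.
\end{equation}
Kitai's criterion shows that $R$ is mixing. The periodic points $\sum_{m\in\Z}e_{k+mN}$ tend to $e_k$ as $N\to\infty$, so $R$ is chaotic.

Let $(g_j)$ be as in \eqref{eq g}, and let $\mathcal D$ be a countable dense set of finite combinations of the $e_k$ with $0\in\mathcal D$. We list the pairs $(g_j,v)$, $v\in\mathcal D$, in a sequence $(h_l,v_l)_{l\ge1}$ in which each pair occurs infinitely often and $v_l=\sum_{|k|\le l}v_{l,k}e_k$ with $|v_{l,k}|\le l$. By \cite{BG} (see \cite[Lemma 9.5]{GP}), there are disjoint sets $A_l\subset\N$ of positive lower density such that $\min A_l\ge2l$ and $|n-n'|\ge2l+2l'$ for distinct $n\in A_l$, $n'\in A_{l'}$. The formula
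\[\Phi x=\sum_{l\ge1}\sum_{n\in A_l}h_l(x)\sum_{|k|\le l}v_{l,k}e_{n+k}\]
involves disjoint blocks of positive indices, so it defines an operator from $X$ to $W$. It vanishes on $W\subset\ker p$. Thus $U=I+\Phi$ has inverse $I-\Phi$.

Let $x\in M\setminus\{0\}$. For $n\in A_l$, the separation of the blocks gives
\[R^nUx=A^nx+h_l(x)v_l+\sum_{|k|>l}\gamma_ke_k\quad\text{with}\quad|\gamma_k|\le|k|\,p(x).\]
Given a non-empty open set $O$, we choose $j$ and $v\in\mathcal D$ with $g_j(x)v\in O$, and then a large $l$ with $(h_l,v_l)=(g_j,v)$. By \eqref{eq sum}, $R^nUx\in O$ for all large $n\in A_l$. So $Ux$ is frequently hypercyclic for $R$.
\end{proof}

\begin{cor}\label{cor fhc}
Every separable Fr\'echet space without continuous norm supports a mixing and chaotic operator with a frequently hypercyclic subspace.
\end{cor}
\begin{proof}
If $X\not\cong\omega$, then $X$ has a subspace of type $1$ by \cite[Corollary 1.5 and Theorem 1.7]{Menet}. On $\omega$, the backward shift is mixing and chaotic, and it has a frequently hypercyclic subspace by \cite[Section 4.2]{Menet}.
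\end{proof}

\section{Prescribed hypercyclic subspaces of type $2$}\label{type2}

\subsection{Kernels of finite codimension}

We begin with the two classes in which there is an obstruction.

\begin{prop}\label{prop omega}
Let $M$ be a closed infinite-dimensional subspace of $\omega$. If $M$ has finite codimension, it is not a hypercyclic subspace for any operator. Otherwise, it is a frequently hypercyclic subspace for some mixing and chaotic operator.
\end{prop}
\begin{proof}
Let $T$ be hypercyclic, let $f\in\omega'\setminus\{0\}$ and suppose that $M^\perp$ is finite-dimensional. The forms $f\circ T^k$ are linearly independent, so $M^\perp\cap\spa\{f\circ T^k:k\ge k_0\}=\{0\}$ for some $k_0$. Since $\omega$ is the algebraic dual of $\omega'$, there is $x\in M$ with $f(T^kx)=1$ for all $k\ge k_0$. This vector is neither zero nor hypercyclic.

If $M$ has infinite codimension, then $M$ and its complement are both isomorphic to $\omega$. Any such subspace is therefore mapped onto any other by an automorphism of $\omega$. We conclude by Corollary~\ref{cor fhc} and the first assertion.
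\end{proof}

\begin{theorem}\label{thm III}
If $X$ is of class {\upshape(III)}, no operator on $X$ has a hypercyclic subspace of type $2$.
\end{theorem}
\begin{proof}
Discarding finitely many seminorms, we may assume that $Z_1$ has infinite codimension in $X$ and that each $Z_j$, $j\ge1$, has finite codimension in $Z_1$. Let $x\in Z_1$ be hypercyclic for $T$. We claim that $T^kx\notin Z_1$ for all large $k$.

Choose $J\ge1$ with $T(Z_J)\subset Z_1$. Let $\Lambda_j=\{P\in\K[z]:P(T)x\in Z_j\}$, and let $\Delta_j$ be the set of degrees of the non-zero elements of $\Lambda_j$. The space $\Lambda_J$ has finite codimension in $\Lambda_1$, and polynomials with distinct degrees outside $\Delta_J$ are independent modulo $\Lambda_J$. So $\Delta_1\setminus\Delta_J$ is finite. Since $\Delta_J+1\subset\Delta_1$, the set $\Delta_1$ is finite or cofinite. In the second case $\Lambda_1$ has finite codimension in $\K[z]$, and the image of the orbit of $x$ in $X/Z_1$ lies in a finite-dimensional subspace, which is absurd. The claim follows.

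We finish with the argument of \cite[Theorem 3.6]{Menet}. Suppose that $M$ is a hypercyclic subspace of type $2$. There are $x_n\in M\cap Z_n$ and $K_1<K_2<\cdots$ such that $p_1(T^kx_n)\ne0$ for $k\ge K_n$. We successively choose scalars $\alpha_n$ such that
\[p_1\big(T^k(\alpha_1x_1+\dots+\alpha_nx_n)\big)>1\quad\text{for }K_1\le k<K_{n+1}.\]
Any large $\alpha_n$ works: if $p_1(T^kx_n)=0$, then $k<K_n$ and the inequality holds by induction. The series $y=\sum_n\alpha_nx_n$ converges in $M$, and $p_1(T^ky)\ge1$ for all $k\ge K_1$. So $y$ is neither zero nor hypercyclic.
\end{proof}

\subsection{Kernels of infinite codimension}

In class (IV), a single mixing operator works for all subspaces.

\begin{theorem}\label{thm IV}
If $X$ is of class {\upshape(IV)}, there is a mixing operator on $X$ for which each non-zero vector is hypercyclic.
\end{theorem}

Class (IV) comes from Menet's work on invariant subspaces \cite{Menet18,Menet21}. Operators without non-trivial closed invariant subspaces were constructed on $C^\infty(\R)$ by Goli\'nski and Przestacki \cite{GoP}, and on all spaces of class (IV) with a Schauder basis in \cite{Menet21}. We borrow from Read's method \cite{Read} the plan of making each non-zero vector cyclic and of approximating polynomials in $T$ by powers of $T$. The main difficulty here is to keep $T$ mixing. No sequence $(T^{k_n})$ with $k_n\to\infty$ can then converge pointwise, so the approximating power has to depend on the vector.

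Passing to a subsequence of $(p_j)$, we assume until the end of this section that $\dim Z_j/Z_{j+1}=\infty$ for all $j\ge0$.

\begin{lemma}\label{lem system}
There are a biorthogonal system $(u_n,u_n^*)_{n\ge1}$ and a map $\ell:\N\to\Z_+$ taking each value infinitely often such that
\begin{equation}\label{eq level}
u_n\in Z_{\ell(n)}\quad\text{and}\quad|u_n^*|\le p_{\ell(n)+1},
\end{equation}
the $u_n$ span a dense subspace, and the $u_n^*$ separate the points of $X$.
\end{lemma}
\begin{proof}
We call $\ell(n)$ the \emph{level} of $u_n$. Consider a finite biorthogonal system satisfying \eqref{eq level}, and the projection $Q=\sum u_n^*\otimes u_n$. By \eqref{eq level}, $Q(Z_j)\subset Z_j$, and $f\circ Q$ is $p_{j+1}$-continuous whenever $f$ is. Therefore, if $x\in Z_j$, if $f$ is $p_{j+1}$-continuous and if $f(x-Qx)\ne0$, we can append suitable multiples of $x-Qx$ and $f-f\circ Q$ as a pair of level $j$. This allows the following three operations.
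\begin{itemize}
\item We can bring a given $y$ into the span of the vectors. If $x=y-Qy$ is not zero, use the index $j$ with $x\in Z_j\setminus Z_{j+1}$ and the Hahn--Banach theorem.
\item We can append a pair of a given level $j$, since $Z_j\cap\ker Q\not\subset Z_{j+1}$.
\item We can make a given $p_{j+1}$-continuous form $f$ agree on $Z_j$ with a combination of the $u_n^*$. Indeed, either $f=f\circ Q$ on $Z_j$, or a multiple of $f-f\circ Q$ can be appended.
\end{itemize}
We perform the first operation for a dense sequence of vectors, and the second infinitely often for each $j$. We perform the third, for each $j$, for a countable family of $p_{j+1}$-continuous forms with common kernel $Z_{j+1}$.
\end{proof}

We fix such a system and put $e=u_1$. For an operator $A$ and $j\ge1$, let
\[\|A\|_j=\sup\{p_j(Ax):p_{j+1}(x)\le1\}\in[0,\infty].\]
We equip the set of operators on $X$ with the metric $\sum_{j,k\ge1}2^{-j-k}\min(1,\|T^k-T'^k\|_j)$. It is complete. Indeed, a Cauchy sequence $(T_m)$ converges pointwise to a map $T$. By the Banach--Steinhaus theorem, $(T_m)$ is equicontinuous, so $T$ is continuous and $T_m^k\to T^k$ pointwise. The Cauchy condition then gives $\|T_m^k-T^k\|_j\to0$.

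\begin{definition}
For $n,k\ge1$, let $\cM_{n,k}$ be the open set of operators $T$ such that, for each $(\alpha,\beta)\in\{(0,e),(e,0)\}$, there is a vector $z$, called a \emph{witness}, with
\[p_n(z-\alpha)<1/n\quad\text{and}\quad p_n(T^kz-\beta)<1/n.\]
Let $H\in\N$. An operator $T'$ is \emph{$H$-close} to $T$ if $\|T'^k-T^k\|_j\le1/H$ for $1\le j,k\le H$. It is an \emph{$H$-modification} of $T$ if moreover $T\in\cM_{n,k}$ implies $T'\in\cM_{n,k}$ for all $n\le H$ and all $k\ge1$.
\end{definition}

The sets of operators $H$-close to $T$ form a basis of neighbourhoods of $T$, and $\cM_{n+1,k}\subset\cM_{n,k}$. A $2H$-modification of a $2H$-modification is an $H$-modification. The operator of Theorem~\ref{thm IV} will be a limit of operators of the following kind.

\begin{definition}
A \emph{chain} is a biorthogonal system $(w_t,w_t^*)_{t\ge0}$ for which there are $d\ge1$ and distinct indices $n_0=1,n_1,n_2,\dots$ with $\ell(n_t)\to\infty$ such that
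\begin{itemize}
\item $(w_t,w_t^*)=(u_{n_t},u_{n_t}^*)$ for $t\ge d$;
\item $\spa\{w_t:t<d\}=\spa\{u_{n_t}:t<d\}$, and likewise for the forms.
\end{itemize}
The vectors $u_{n_t}$ are said to be \emph{used}. The \emph{shift} of the chain is $T=\sum_{t\ge0}w_{t+1}^*\otimes w_t$, and its \emph{forward shift} is the linear map defined on $\spa\{w_t:t\ge0\}$ by $Sw_t=w_{t+1}$.
\end{definition}

Each $Z_j$ contains all but finitely many $w_t$. Hence $T$ is an operator, and $T^k=\sum_tw_{t+k}^*\otimes w_t$ for $k\ge1$. For each $n$, we have $T\in\cM_{n,k}$ for all large $k$, with witnesses $S^ke$ and $e$. Each level contains infinitely many unused vectors.

Let $0\le i<H$ and $D\ge1$, and put $L=D+H^2$. Let $\ell_s=i$ for $0\le s<D$ and $\ell_s=i+1+\lfloor(s-D)/H\rfloor$ for $D\le s<L$. An \emph{$(i,H,D)$-ramp with error $\varepsilon$} consists of distinct unused vectors $u_{m_s}$ of level $\ell_s$, $0\le s<L$, and of weights $1=\rho_0<\dots<\rho_{L-1}$ such that
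\[\sum_{s<L-1}\frac{\rho_s}{\rho_{s+1}}\,p_H(u_{m_s})\le\varepsilon.\]
Such weights exist for any choice of the vectors. To \emph{graft} the ramp at a position $c\ge d$ with scale $\lambda>0$ is to replace $(w_{c+s},w_{c+s}^*)$ by $(\lambda\rho_su_{m_s},u_{m_s}^*/(\lambda\rho_s))$ for $0\le s<L$. The result is again a chain.

\begin{lemma}\label{lem graft}
Let $T$ be the shift of $(w_t,w_t^*)$. Suppose that $r$ disjoint $(i,H,D)$-ramps with error $1/(rH)$ are grafted, with any scale, on disjoint intervals starting at $c_1<\dots<c_r$, and that $w_t\in Z_H$ for $t\ge c_1-H$. Then the new shift is $H$-close to $T$.
\end{lemma}
\begin{proof}
Let $(v_t,v_t^*)$ be the new chain, let $R$ be its shift and let $j,k\le H$. Then $R^k-T^k$ is the sum of the operators $v_{t+k}^*\otimes v_t-w_{t+k}^*\otimes w_t$ over $t\ge c_1-H$. For these $t$ we have $w_t\in Z_j$, and $v_t\in Z_j$ unless $t=c_a+s$ with $s<L$ and $\ell_s<j$. In that case $s+k<L$ and $\ell_{s+k}\le\ell_s+1\le j$. By \eqref{eq level}, we get $\|v_{t+k}^*\otimes v_t\|_j\le\rho_sp_H(u_{m_s})/\rho_{s+1}$. We add up these bounds.
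\end{proof}

A graft with a small scale does not disturb mixing.

\begin{lemma}\label{lem small}
Let $T$ be a shift, let $H,D\ge1$ and let $u_m$ be an unused vector of level $i$. For all large $b$, an $H$-modification of $T$ is obtained by grafting at $b$ a suitable $(i,H',D)$-ramp whose first vector is $u_m$.
\end{lemma}
\begin{proof}
Take $K\ge d$ with $w_t\in Z_H$ for $t\ge K$. Take $H'>\max(H,i)$ so large that the operators $H'$-close to $T$ lie in each of the finitely many sets $\cM_{n,k}$, with $n\le H$ and $k<K$, which contain $T$. We graft an $(i,H',D)$-ramp with error $1/H'$ at $b\ge K+H'$. By Lemma~\ref{lem graft}, the new shift is $H'$-close to $T$. If the scale is small enough, the new forward shift satisfies $p_H(S^ke)<1/H$ for all $k\ge K$. The witnesses $S^ke$ and $e$ then show that the new shift lies in $\cM_{H,k}$ for all $k\ge K$.
\end{proof}

We next use grafts with a large scale to make some powers of the new shift imitate given polynomials in the old one. These polynomials have to be expanding in the following sense.

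\begin{definition}\label{def adm}
Let $T$ be the shift of $(w_t,w_t^*)$, let $H,D\ge1$, $L=D+H^2$ and $\kappa\ge\sup_t|w_t^*(e)|$. A polynomial $P$ is \emph{admissible} if $\sup_t|w_t^*(P(T)e)|\le\kappa$ and if, for all scalars $\gamma_0,\dots,\gamma_{L-1}$ of modulus at most $2\kappa$, there is $\zeta\in\spa\{w_t:t<L+\deg P\}$ such that
\[p_H(\zeta)<1/H\quad\text{and}\quad w_s^*(P(T)\zeta)=\gamma_s\quad(0\le s<L).\]
\end{definition}

\begin{remark}\label{rem adm}
Let $P$ and $Q\ne0$ be polynomials with $\sup_t|w_t^*(P(T)e)|\le\kappa$ and $Q(T)e=0$. Then $P+\lambda Q$ is admissible for all large $\lambda$. Indeed, the map $\zeta\mapsto(w_s^*(Q(T)\zeta))_{s<L}$ from $\spa\{w_t:t<L+\deg Q\}$ to $\K^L$ is onto, by triangularity. The corresponding maps for $Q+P/\lambda$ therefore have uniformly bounded right inverses for large $\lambda$.
\end{remark}

\begin{lemma}\label{lem key}
In the setting of Definition~\ref{def adm}, let $1\le i<H$ and suppose that $w_t\in Z_i$ for $t\ge D$. Let $P_1,\dots,P_r$ be admissible. There are positive integers $c_1<\dots<c_r$, with $c_{a+1}-c_a\ge D$, having the following property. For each $\delta>0$, there are a shift $T'$ which is an $H$-modification of $T$, and linear forms $\xi_t$, $t\ge0$, such that for all $x\in X$,
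\begin{gather}
T'^kx-\sum_{s<D}\xi_{k+s}(x)w_s\in Z_i\qquad(k\ge1),\label{eq key1}\\
|\xi_{c_a+s}(x)-w_s^*(P_a(T)x)|\le\delta\,p_{i+1}(x)\qquad(1\le a\le r,\ 0\le s<D).\label{eq key2}
\end{gather}
\end{lemma}
\begin{proof}
Take $B\ge\max(d,L+\max_a\deg P_a)$ with $w_t\in Z_H$ for $t\ge B$. For each $n\le H$ and $k<B$ with $T\in\cM_{n,k}$, fix the two witnesses in the dense subspace $\spa\{u_m:m\ge1\}$. Take $B'\ge B$ such that $w_t^*$ vanishes on these finitely many vectors for $t\ge B'$. We put $c_0=0$ and $c_a=10^aB'$ for $1\le a\le r$.

We graft disjoint $(i,H,D)$-ramps with error $1/(rH)$ and scale $1/\delta$ at $c_1,\dots,c_r$, using only vectors $u_m$ which do not occur in the fixed witnesses. Let $(v_t,v_t^*)$ be the new chain, $R$ its shift and $S$ its forward shift. We put
\[\varphi_{a,s}=w_s^*\circ P_a(T)\quad(s\ge0),\qquad\Phi=\sum_{a=1}^r\sum_{s<L}\varphi_{a,s}\otimes v_{c_a+s},\qquad U=I+\Phi.\]
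For $s<L$, the form $\varphi_{a,s}$ is a combination of the forms $w_t^*=v_t^*$ with $t<B$. So $\Phi^2=0$ and $U^{-1}=I-\Phi$. The operator $T'=U^{-1}RU$ is the shift of the chain $(U^{-1}v_t,\xi_t)$, where $\xi_t=v_t^*\circ U$.

Since $v_t\in Z_i$ for $t\ge D$, and in particular $\Phi(X)\subset Z_i$, we have \eqref{eq key1}. For $s<D$, we have $\xi_{c_a+s}=v_{c_a+s}^*+\varphi_{a,s}$ and $|v_{c_a+s}^*|\le\delta p_{i+1}$, which gives \eqref{eq key2}.

Let $k\le H$. Then $\Phi R^k\Phi=0$ and $\varphi_{a,s}\circ R^k=\varphi_{a,s+k}$ for $s<L$. Hence
\[T'^k-R^k=R^k\Phi-\Phi R^k=\sum_{a=1}^r\Big(\sum_{s<k}\varphi_{a,s}\otimes v_{c_a+s-k}-\sum_{L-k\le s<L}\varphi_{a,s+k}\otimes v_{c_a+s}\Big).\]
This operator takes its values in $Z_H$. By Lemma~\ref{lem graft}, $T'$ is $H$-close to $T$.

It remains to find witnesses for $T'$. Consider the set of indices
\[\Omega=[0,B)\cup\bigcup_{a=1}^r[c_a,c_a+L)\quad\text{and}\quad G=\spa\{v_t:t\notin\Omega\}.\]
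Then $G\subset Z_H$ and $U$ is the identity on $G$. Consequently,
\begin{equation}\label{eq witness}
y\in Uz+G,\ \ R^ky\in Uz'+G\quad\Longrightarrow\quad U^{-1}y\in z+Z_H,\ \ T'^kU^{-1}y\in z'+Z_H.
\end{equation}

Suppose first that $k<B$, and let $z$ be one of the fixed witnesses for the time $k$. We have $v_t^*(z)=w_t^*(z)=0$ for $t\ge B'$. Thus $R^kz=T^kz$, and $\varphi_{a,s}(z)=0$ for $s\ge B'$. Since $\varphi_{a,s}(T^kz)=\varphi_{a,s+k}(z)$, the vector
\[y=z+\sum_{a=1}^r\sum_{s<B'}\varphi_{a,s}(z)v_{c_a+s}\]
satisfies $y\in Uz+G$ and $R^ky\in UT^kz+G$. By \eqref{eq witness}, $U^{-1}y$ can replace $z$ as a witness for $T'$.

Suppose now that $k\ge B$. We show that $T'\in\cM_{H,k}$. The set $\Omega\cap(k+\Omega)$ does not meet $[0,B)$. If it meets $[c_a,c_a+L)$, then $|k-(c_a-c_{a'})|<B$ for some $0\le a'<a$. The differences $c_a-c_{a'}$ are distinct multiples of $10B'$, so this happens for at most one $a$.

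Let $(\alpha,\beta)\in\{(0,e),(e,0)\}$. The coordinates of $U\alpha$ and of $S^kU\beta$ in the system $(v_t)$ have modulus at most $\kappa$. Since $P_a$ is admissible, there is $\zeta\in\spa\{v_t:t<B\}$ with $p_H(\zeta)<1/H$ such that $U(\alpha+\zeta)$ and $S^kU\beta$ have the same coordinates on $[c_a,c_a+L)$. If there is no such $a$, we take $\zeta=0$. Let $y\in\spa\{v_t:t\ge0\}$ have the coordinates of $U(\alpha+\zeta)$ on $\Omega$ and those of $S^kU\beta$ elsewhere. Then $y$ agrees with $S^kU\beta$ on all of $k+\Omega$. So $y\in U(\alpha+\zeta)+G$ and $R^ky\in U\beta+G$, and $U^{-1}y$ is a witness by \eqref{eq witness}.
\end{proof}

We now describe the conditions to be imposed. Let $i,n\ge1$ and let $P$ be a polynomial with $P(0)=0$. We denote by $\mathcal A_{i,n}$ the set of operators $T$ for which there are $C$, $h$ and $\eta<1/n$ such that, for all $x\in X$ and all linear forms $f$ with $|f|\le p_i$,
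\[\max_{m,m'\le n}|f(u_m)u_{m'}^*(x)|\le C\max_{1\le k\le h}|f(T^kx)|+\eta\,p_{i+1}(x).\]
We denote by $\mathcal B_{i,n,P}$ the set of operators $T$ for which there are $h$ and $\eta<1/n$ such that, for all $x\in X$,
\[\min_{1\le k\le h}p_i(T^kx-P(T)x)\le\eta\,p_{i+1}(x).\]
By the definition of the metric, these sets are open.

\begin{lemma}\label{lem A}
For each $H$, each shift $T$ has an $H$-modification which is a shift and belongs to $\mathcal A_{i,n}$.
\end{lemma}
\begin{proof}
Increasing $H$ and applying Lemma~\ref{lem small} at most $n$ times, we may assume that $H>i$ and that $u_1,\dots,u_n$ are used. Take $D$ such that $w_t\in Z_i$ for $t\ge D$ and such that, for $m\le n$, we have $u_m\in\spa\{w_s:s<D\}$ and $u_m^*\in\spa\{w_s^*:s<D\}$. Let $\kappa=\sup_t|w_t^*(e)|$ and $Q(z)=\lambda z^D$. By Remark~\ref{rem adm}, the polynomials
\[(P_1,\dots,P_6)=(Q,\,Q,\,Q,\,2Q,\,Q+1,\,Q)\]
are admissible for large $\lambda$. Let $c_1,\dots,c_6$ be given by Lemma~\ref{lem key}, and let $J$ be the set of integers in $[c_1,c_6+D)$. For $\xi\in\K^J$, we write $\xi^{(a)}=(\xi_{c_a+s})_{s<D}$. Let $E\subset\K^J$ be the subspace defined by
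\[\xi^{(1)}=\xi^{(2)}=\xi^{(3)}=\xi^{(6)},\qquad\xi^{(4)}=2\xi^{(1)}.\]
For $\gamma\in\K^D$, we put $\gamma*\xi=(\sum_{s<D}\gamma_s\xi_{k+s})_{c_1\le k\le c_6}$.

We claim that $\gamma\ne0$, $\xi\in E$ and $\gamma*\xi=0$ imply $\xi=0$. Let $s_0\le s_1$ be the first and last indices with $\gamma_s\ne0$. On $[c_1+s_0,c_6+s_1]$, which contains $[c_1+D,c_6)$, the sequence $\xi$ agrees with a solution $(\sigma_t)_{t\in\Z}$ of the recurrence $\sum_s\gamma_s\sigma_{t+s}=0$. A solution with $D$ consecutive zeros vanishes identically. Hence $\sigma_{t+c_3}=\sigma_{t+c_2}$ and $\sigma_{t+c_4}=2\sigma_{t+c_2}$ for all $t$. The first identity makes $\sigma$ bounded, and the second then forces $\sigma=0$. So $\xi$ vanishes on $[c_1+D,c_6)$, and $\xi^{(1)}=\xi^{(6)}=\xi^{(2)}=0$. This proves the claim.

We use supremum norms. By the claim and compactness, $\|\gamma*\xi\|$ is bounded below on the product of the unit spheres of $\K^D$ and $E$. There is thus a constant $C_1$ such that
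\[\|\gamma\|\,\|\xi\|\le C_1\big(\|\gamma*\xi\|+\|\gamma\|\operatorname{dist}(\xi,E)\big)\qquad(\gamma\in\K^D,\ \xi\in\K^J).\]
Now let $\delta>0$, and take $T'$ and $(\xi_t)$ from Lemma~\ref{lem key}. Given $x$ and $f$ with $|f|\le p_i$, put $\xi=(\xi_t(x))_{t\in J}$ and $\gamma=(f(w_s))_{s<D}$. By \eqref{eq key1}, $\gamma*\xi=(f(T'^kx))_{c_1\le k\le c_6}$. By \eqref{eq key2}, $\operatorname{dist}(\xi,E)\le3\delta p_{i+1}(x)$. Comparing $\xi^{(5)}$ with $\xi^{(1)}$, we also get
\[\max_{s<D}|w_s^*(x)|\le2\|\xi\|+2\delta p_{i+1}(x).\]
Since $\|\gamma\|\le\max_{s<D}p_i(w_s)$, it follows that
\[\max_{m,m'\le n}|f(u_m)u_{m'}^*(x)|\le C_2\Big(\max_{1\le k\le c_6}|f(T'^kx)|+\delta p_{i+1}(x)\Big),\]
where $C_2$ does not depend on $x$, $f$ or $\delta$. We take $\delta<1/(nC_2)$.
\end{proof}

\begin{lemma}\label{lem B}
For each $H$, each shift $T$ has an $H$-modification which is a shift and belongs to $\mathcal B_{i,n,P}$.
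\end{lemma}
\begin{proof}
Take $D$ with $w_t\in Z_i$ for $t\ge D$. We apply Lemma~\ref{lem small} to a vector of level $i$, with $2D$ in place of $D$. We may thus assume that, for some $b\ge D$, we have $T^be=0$ and the forms $w_b^*,\dots,w_{b+2D-1}^*$ are $p_{i+1}$-continuous. The grafted vectors lie in $Z_i$, so $D$ keeps its property. We then increase $H$ so that $H>i$ and $\|P(T')-P(T)\|_i\le1/(4n)$ whenever $T'$ is $H$-close to $T$. Let $\kappa$ bound the coordinates of $e$ and of $P(T)e$.

Put $\nu(x)=(w_{b+t}^*(x))_{t<2D}$. The closure $\Gamma$ of $\{\nu(x):p_{i+1}(x)\le1\}$ is compact. For a polynomial $Q(z)=z^b\sum_{t=0}^Dq_tz^t$, we have
\[Q(T)x-\sum_{s<D}\Big(\sum_{t=0}^Dq_t\nu_{s+t}(x)\Big)w_s\in Z_i.\]
For each $\nu\in\Gamma$, the $D$ equations $\sum_tq_t\nu_{s+t}=0$ in $D+1$ unknowns have a non-zero solution. After multiplying it by a large constant, we may assume that $P+Q$ is admissible (Remark~\ref{rem adm}). By compactness, there are finitely many such polynomials $Q_1,\dots,Q_r$ with
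\[\min_ap_i(Q_a(T)x)<\frac1{4n}\quad\text{whenever }p_{i+1}(x)\le1.\]
We apply Lemma~\ref{lem key} to the polynomials $P_a=P+Q_a$. Since $P_a(0)=0$, the vector $P_a(T)x$ equals $\sum_{s<D}w_s^*(P_a(T)x)w_s$ modulo $Z_i$. For small $\delta$, \eqref{eq key1} and \eqref{eq key2} therefore give $\|T'^{c_a}-P_a(T)\|_i\le1/(4n)$. By homogeneity, $T'\in\mathcal B_{i,n,P}$ with $h=c_r$ and $\eta=3/(4n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm IV}]
Let $(\mathcal O_m)_{m\ge1}$ enumerate the sets $\mathcal A_{i,n}$ and $\mathcal B_{i,n,P}$, where the coefficients of $P$ have rational real and imaginary parts. We start from any shift $T_0$ and a closed ball $\mathcal U_0$ around it. We construct shifts $T_m$, closed balls $\mathcal U_m$ centred at $T_m$ with radius in $(0,1/m]$, and integers $K_m$ such that
\begin{itemize}
\item $\mathcal U_m\subset\mathcal U_{m-1}\cap\mathcal O_m$;
\item $T_m\in\cM_{n,k}$ for $n\le m$ and $k\ge K_n$;
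\item $\mathcal U_m\subset\cM_{n,k}$ for $n\le m$ and $K_n\le k\le m$.
\end{itemize}
To do so, we use Lemma~\ref{lem A} or Lemma~\ref{lem B} to find an $H$-modification $T_m\in\mathcal O_m$ of $T_{m-1}$, with $H\ge m$ so large that $T_m$ is interior to $\mathcal U_{m-1}$. Then $K_m$ exists because $T_m$ is a shift, and $\mathcal U_m$ exists because only finitely many open sets are involved. Let $T$ be the common point of the balls $\mathcal U_m$.

Let $x\ne0$, and let $f\in X'$ vanish on $\{T^kx:k\ge1\}$. We may assume that $|f|\le p_i$ for some $i$. As $T\in\mathcal A_{i,n}$ for all $n$, we have $f(u_m)u_{m'}^*(x)=0$ for all $m$ and $m'$, whence $f=0$. So the vectors $P(T)x$ with $P(0)=0$ are dense in $X$. Since $T$ lies in the enumerated sets $\mathcal B_{i,n,P}$, these vectors belong to the closure of the orbit of $x$. Thus $x$ is hypercyclic.

Finally, $T\in\cM_{n,k}$ whenever $k\ge K_n$. There are thus sequences $z_k\to0$ and $z_k'\to e$ with $T^kz_k\to e$ and $T^kz_k'\to0$. For any polynomials $P$ and $Q$, the vectors $y_k=P(T)z_k'+Q(T)z_k$ satisfy $y_k\to P(T)e$ and $T^ky_k\to Q(T)e$. Since $e$ is cyclic, $T$ is mixing.
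\end{proof}

\section{A characterization on Fr\'echet spaces without continuous norm}\label{charac}

Theorem~\ref{thm fhc}, Proposition~\ref{prop omega}, Theorem~\ref{thm III} and Theorem~\ref{thm IV} together give the following result.

\begin{theorem}\label{thm main}
Let $X$ be a separable Fr\'echet space without continuous norm and $M$ a closed infinite-dimensional subspace of $X$. The following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $M$ is a hypercyclic subspace for some operator on $X$;
\item $M$ is a hypercyclic subspace for some mixing operator on $X$;
\item $X$ is of class {\upshape(II)} and $M$ has infinite codimension, or $X$ is of class {\upshape(III)} and $M$ is of type $1$, or $X$ is of class {\upshape(IV)}.
\end{enumerate}
In classes {\upshape(II)} and {\upshape(III)}, these conditions also hold if and only if $M$ is a frequently hypercyclic subspace for some mixing and chaotic operator.
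\end{theorem}

In particular, we know on which spaces hypercyclic subspaces of type $2$ occur.

\begin{cor}
The space $X$ supports an operator with a hypercyclic subspace of type $2$ if and only if $X\cong\omega$ or $\ker p_{j+1}$ has infinite codimension in $\ker p_j$ for infinitely many $j$. The operator can then be chosen mixing.
\end{cor}

\begin{example}
The spaces $C(\R)$ and $C^\infty(\R)$ are of class (IV), so all their closed infinite-dimensional subspaces can be prescribed. The space $\ell^1\times\omega$, on which Bonet, Mart\'inez and Peris \cite{BMP} found a mixing shift without hypercyclic subspace, is of class (III). Its subspace $\{0\}\times\omega$ is not hypercyclic for any operator, while $\ell^1\times\{0\}$ is frequently hypercyclic for a mixing and chaotic one.
\end{example}

\section{An example with a continuous norm}\label{sharp}

Let $b_0=2$, $b_{j+1}=\exp(\exp b_j)$ and $a_{k,n}=b_{n^2+\min(k,n)}$ for $k\ge0$, $n\ge1$. In this section, $X$ is the real K\"othe space
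\[X=\Big\{x\in\R^\N:p_k(x)=\sum_{n\ge1}a_{k,n}|x_n|<\infty\text{ for all }k\Big\}.\]
It is nuclear and has a continuous norm. Being non-normable, it has closed subspaces $M$ with $X/M\cong\omega$, and these have infinite dimension and infinite codimension.

\begin{theorem}\label{thm sharp}
A closed infinite-dimensional subspace $M$ of this space $X$ is a hypercyclic subspace for some mixing operator if and only if $X/M$ is infinite-dimensional and not isomorphic to $\omega$.
\end{theorem}

On very lacunary K\"othe spaces, each operator is a diagonal operator plus a compact one. This observation goes back to Dubinsky and Vogt, and J.~Bonet and P.~Bonet used it to obtain real nuclear spaces without chaotic operators; see \cite[Section 6]{BB}. We use a quantitative form of it to compare orbits with sums of real exponentials, which have few zeros.

Let $(e_n)$ be the canonical basis, $\Pi_n$ the projection onto the first $n$ coordinates, and $\|\cdot\|$ the $\ell^1$-norm or the associated matrix norm. An $n\times n$ matrix acts on $X$ through $\Pi_n$. We repeatedly use that, for fixed $k$ and $C$ and all large $n$,
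\begin{equation}\label{eq growth}
2^n+C\sup_ja_{j,n-1}\le a_{0,n}\quad\text{and}\quad(Ca_{k,n})^{Ca_{k,n}}\le a_{k+1,n}.
\end{equation}

\begin{lemma}\label{lem approx}
Let $T$ be a hypercyclic operator on $X$. There are $\kappa\in\N$ and real $n\times n$ matrices $A_n$, each with $n$ distinct non-zero real eigenvalues, such that for each $l>\kappa$ and all large $n$,
\begin{equation}\label{eq approx}
p_l(T^tx-A_n^tx)\le\frac{p_{l+2}(x)}{a_{0,n+1}}\qquad(x\in X,\ 1\le t\le a_{l,n+1}).
\end{equation}
In particular, each $T^t$ is continuous from $(X,p_{l+2})$ to $(X,p_l)$ for $l>\kappa$.
\end{lemma}
\begin{proof}
Write $Te_m=\sum_n\tau_{n,m}e_n$. By continuity and \eqref{eq growth}, there is $\kappa$ such that, for each $k$ and all large $n$,
\begin{equation}\label{eq entries}
\max_{m\le n}\|Te_m\|\le a_{\kappa,n},\qquad\max_{m<n}|\tau_{n,m}|\le\frac{\max_{m<n}p_{k+1}(Te_m)}{a_{k+1,n}}\le\frac1{a_{k,n}}.
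\end{equation}
Fix $l>\kappa$ and let $T_n=\Pi_nT\Pi_n$. Let $T_n'$ be obtained from $T_n$ by erasing the entries $\tau_{n,m}$, $m<n$. Then $T_n'^t\Pi_{n-1}=T_{n-1}^t$, so that
\[T_n^tx-T_{n-1}^tx=x_nT_n^te_n+(T_n^t-T_n'^t)\Pi_{n-1}x.\]
For large $n$ and $t\le a_{l,n}$, we deduce that
\[p_l(T_n^tx-T_{n-1}^tx)\le\frac{a_{l,n}(t+1)a_{\kappa,n}^t}{a_{l+2,n}}\,p_{l+2}(x)\le\frac{p_{l+2}(x)}{2^na_{0,n}}.\]
Since $T_n^tx\to T^tx$, summation gives \eqref{eq approx} with $T_n$ in place of $A_n$ and with half the error.

We next show that, for large $n$, each eigenvalue $\lambda$ of $T_n$ satisfies $|\operatorname{Im}\lambda|<1/a_{l,n+1}$. Let $k=l+3$ and let $Y$ be the complex weighted $\ell^1$-space with norm $p_k$. Let $D$ and $K$ be the diagonal and off-diagonal parts of the matrix of $T$, and let $K_n=\Pi_nK\Pi_n$. By \eqref{eq entries}, for large $n$,
\[\|K_n-K_{n-1}\|_{Y\to Y}\le\frac{a_{\kappa,n}a_{0,n}}{a_{k,n}}+\frac{a_{k,n}}{a_{k+1,n}}\le\frac1{2^na_{l+2,n}}.\]
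So $K$ is compact on $Y$ and $\|K-K_n\|_{Y\to Y}\le1/a_{l+2,n+1}$. As $D$ is real, the diagonal operator $(\lambda-D)^{-1}$ has norm at most $1/\operatorname{Im}\lambda$ on the upper half-plane. There we consider the holomorphic functions
\[G(\lambda)=I-K(\lambda-D)^{-1},\qquad G_n(\lambda)=I-K_n(\lambda-D)^{-1}.\]
Each $G(\lambda)$ is invertible. Otherwise the Fredholm alternative gives $f\in Y'\setminus\{0\}$ with $f\circ G(\lambda)=0$. Testing on the vectors $e_m$, we get $f\circ T=\lambda f$ on $X$. Then $|f(T^tx)|=|\lambda|^t|f(x)|$, and no orbit is dense.

Put $a=a_{l,n+1}$ and $\Gamma=a_{l+1,n+1}$. Suppose that $n$ is large and that $T_n$ has an eigenvalue $\lambda_0$ with $\operatorname{Im}\lambda_0\ge1/a$. Some circle centred at $\lambda_0$, of radius at most $1/(2a)$, stays at distance at least $1/(8na)$ from the $n$ eigenvalues of $T_n$. Now $G_n(\lambda)$ is $(\lambda-T_n)(\lambda-D)^{-1}$ on the first $n$ coordinates and the identity on the others. Cramer's rule and \eqref{eq growth} give $\|G_n(\lambda)^{-1}\|_{Y\to Y}\le(Ca)^{Cn}\le\Gamma$ on the circle, with an absolute constant $C$. On the closed disc,
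\[\|G(\lambda)-G_n(\lambda)\|_{Y\to Y}\le\frac{2a}{a_{l+2,n+1}}\le\frac1{4\Gamma}.\]
Hence $\|G(\lambda)^{-1}\|_{Y\to Y}\le2\Gamma$ on the circle, and also at $\lambda_0$ by the maximum principle. It follows that $G_n(\lambda_0)$ is invertible, a contradiction.

Let $\varepsilon_n$ be the largest imaginary part of an eigenvalue of $T_n$. By the real Schur decomposition, $T_n$ is orthogonally similar to a block triangular matrix whose diagonal blocks have size one or are of the form $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\alpha\end{smallmatrix}\right)$ with $|\beta\gamma|\le\varepsilon_n^2$. In each such block, we erase whichever of $\beta$ and $\gamma$ is smaller in modulus. This makes the spectrum real. A further small perturbation gives a real matrix $A_n$ with distinct non-zero real eigenvalues and $\|A_n-T_n\|\le n\varepsilon_n+1/a_{0,n+2}$.

The bound on $\varepsilon_n$ holds for every $l>\kappa$. So, for each such $l$, we have $\|A_n-T_n\|\le1/a_{l+2,n+1}$ for large $n$. Then, for $t\le a_{l,n+1}$,
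\[p_l(A_n^tx-T_n^tx)\le\frac{a_{l,n}\,t\,(a_{\kappa,n}+1)^t}{a_{l+2,n+1}}\,\|x\|\le\frac{\|x\|}{2a_{0,n+1}}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem matrix}
Let $B$ be a diagonalizable $n\times n$ matrix with positive eigenvalues. If $t\in\N$, $R\ge1$ and $\|B^t\|\le R$, then $\|B^{nt}(B-I)\|\le(6R)^{n+2}/t$.
\end{lemma}
\begin{proof}
We have $B^{nt}(B-I)=h(B^t)$, where $h(z)=z^n(z^{1/t}-1)$. Let $0<s\le R$ and $|z-s|=s/2$. Then $|z^{1/t}-1|\le2R|\log z|/t$, $|z\log z|\le(2R)^2$ and $2/s\le3/|z|$. Cauchy's inequalities give
\[\frac{|h^{(k)}(s)|}{k!}\le\frac{3^k(2R)^{n-k+2}}t\qquad(0\le k<n).\]
The same bound therefore holds for the divided differences $h[s_1,\dots,s_{k+1}]$ at the eigenvalues $s_1,\dots,s_n\in(0,R]$ of $B^t$. We conclude by Newton's formula
\[h(B^t)=\sum_{k<n}h[s_1,\dots,s_{k+1}]\prod_{j=1}^k(B^t-s_jI),\]
in which each factor $B^t-s_jI$ has norm at most $2R$.
\end{proof}

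We denote by $I_n$ the set of integers in $[a_{0,n},a_{0,n+1})$.

\begin{lemma}\label{lem expand}
Let $T$ be a mixing operator on $X$ and let $l>\kappa$. For all large $n$ and all $t\in I_n$, there is $m\le n$ with $\|T^{2t}e_m\|\ge8^np_l(e_m)$.
\end{lemma}
\begin{proof}
Suppose that this fails for arbitrarily large $n$ and $t\in I_n$. Let $\nu$ be such that $a_{l+3,\nu}\le t<a_{l+3,\nu+1}$. Then $\nu\in\{n-1,n\}$ and $2\nu t+2\le a_{l+4,\nu+1}$. By \eqref{eq approx}, with $l+4$ in place of $l$,
\[\|A_\nu^{2t}\|\le8^{\nu+1}a_{l,\nu}+1\le a_{l+1,\nu}.\]
Lemma~\ref{lem matrix} for $B=A_\nu^2$ gives $\|A_\nu^{2\nu t}(A_\nu^2-I)\|\le(6a_{l+1,\nu})^{\nu+2}/a_{l+3,\nu}\le1$. Using \eqref{eq approx} again, we obtain
\[\|(T^2-I)T^{2\nu t}x\|\le3p_{l+6}(x)\qquad(x\in X).\]
So infinitely many powers of $T$ map $\{x:p_{l+6}(x)<1\}$ outside the non-empty open set $\{y:\|(T^2-I)y\|>3\}$. This contradicts mixing.
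\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm sharp}]
The condition is sufficient by Theorem~\ref{thm norm}. Conversely, suppose that $M$ is a hypercyclic subspace for a mixing operator $T$, and that $X/M$ is finite-dimensional or isomorphic to $\omega$. Let $q=p_{\kappa+3}$ and $w\in M\setminus\{0\}$.

We first move the expansion of Lemma~\ref{lem expand} into $M$. Let $l\ge\kappa+5$, and let $E$ be the closure of $M$ in $(X,p_l)$. Since $E/M$ is the kernel of a continuous seminorm on $X/M$, the space $E$ has finite codimension. The orbit of $w$ is dense, so $X=E\oplus\spa\{T^sw:s\in\Sigma\}$ for a finite set $\Sigma$, and the projections are $p_l$-continuous. We write
\[\frac{e_m}{p_l(e_m)}=z_m+\sum_{s\in\Sigma}c_{m,s}T^sw,\]
where $z_m\in E$, and where $p_l(z_m)$ and $c_{m,s}$ are bounded independently of $m$. Each $T^s$ is continuous from $q$ to $\|\cdot\|$. By Lemma~\ref{lem expand}, there is thus $C$ such that, for large $n$,
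\[8^n\le\max_{m\le n}q(T^{2t}z_m)+Cq(T^{2t}w)\qquad(t\in I_n).\]
The finitely many operators $T^{2t}$, $t\in I_n$, are continuous from $p_l$ to $q$. We approximate $z_1,\dots,z_n$ by vectors of $M$, and we multiply these vectors and $w$ by $3^{-n}$. For large $n$, this gives $y_{n,0},\dots,y_{n,n}\in M$ such that
\begin{equation}\label{eq y}
p_l(y_{n,j})\le2^{-n}\quad(0\le j\le n),\qquad\max_jq(T^{2t}y_{n,j})\ge2^n\quad(t\in I_n).
\end{equation}
As $l$ was arbitrary, we can arrange \eqref{eq y} for all $n\ge n_0$ with $l=l_n\to\infty$.

Let $\theta_{n,j}$ be independent random variables, uniformly distributed on $[-1,1]$, and let
\[x=\sum_{n\ge n_0}\sum_{j=0}^n\theta_{n,j}y_{n,j}.\]
This vector ranges over a bounded subset of $M$ and is almost surely non-zero. Let $f$ be the first coordinate form. Since $f$, $f\circ T^2$ and $f\circ T^4$ are linearly independent, there is a non-empty open set $O$, of finite $q$-diameter $\Delta$, on which $f>1$, $f\circ T^2<-1$ and $f\circ T^4>1$. By \eqref{eq approx}, for large $n$ and all values of $x$,
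\begin{equation}\label{eq sign}
|f(T^{2t}x)-f(A_n^{2t}x)|<1\qquad(1\le t\le a_{0,n+1}+2).
\end{equation}

Fix such an $n$ and $j\le n$, and freeze all variables except $\theta=\theta_{n,j}$. We write $x=x'+\theta y_{n,j}$. Let us call $t\in I_n$ \emph{critical} if $T^{2t}x\in O$ for some $\theta\in[-1,1]$. We claim that there are at most $9n^2$ critical times.

The sequences $u(t)=f(A_n^{2t}x')$ and $v(t)=f(A_n^{2t}y_{n,j})$ are real combinations of $\mu_1^t,\dots,\mu_n^t$, where the $\mu_i>0$ are the eigenvalues of $A_n^2$. We extend them in this form to real $t$ and put $W=u'v-uv'$. If $t$ is critical, then by \eqref{eq sign} some function $u+\theta v$ has signs $+,-,+$ at $t,t+1,t+2$. If $v\equiv0$, then $u\not\equiv0$ and $u$ has a zero in $[t,t+2]$. If $v$ has no zero in $[t,t+2]$, then $u/v+\theta$ is not monotone there, so $W\not\equiv0$ and $W$ has a zero in this interval. In all cases, $[t,t+2]$ contains a zero of one of the functions $u$, $v$, $W$ which is not identically zero. A non-zero real combination of $N$ real exponentials has fewer than $N$ real zeros. There are thus at most $3(2n+n^2)\le9n^2$ critical times.

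If $q(T^{2t}y_{n,j})\ge2^n$, the set of $\theta$ with $T^{2t}x\in O$ has diameter at most $2^{-n}\Delta$. By the claim, Fubini's theorem and \eqref{eq y}, the probability that $T^{2t}x\in O$ for some $t\in I_n$ is at most $9n^2(n+1)2^{-n}\Delta$. By the Borel--Cantelli lemma, almost surely $T^{2t}x\in O$ for only finitely many $t$. So some $x\in M\setminus\{0\}$ is not hypercyclic for $T^2$. This is a contradiction, since $T$ and $T^2$ have the same hypercyclic vectors by Ansari's theorem (see \cite[Theorem 6.2]{GP}).
\end{proof}

\begin{remark}
Theorem~\ref{thm sharp} shows that no further quotient can be allowed in Theorem~\ref{thm norm}, taken as a statement about all Fr\'echet spaces. It does not describe the hypercyclic subspaces of each individual space of class (I); for $M=X$, that question is the invariant subset problem. The proof uses both the real scalars and the mixing property. We do not know whether a subspace $M$ with $X/M\cong\omega$ can always be prescribed in a complex space of class (I), nor whether it can always be prescribed in a real one if the operator is not required to be mixing.
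\end{remark}

\begin{thebibliography}{99}

\bibitem{Albanese} A. A. Albanese, \emph{Construction of operators with prescribed orbits in Fr\'echet spaces with a continuous norm}, Math. Scand. 109 (2011), 147--160.

\bibitem{Barbosa} A. Barbosa, \emph{On the criterion for hypercyclic subspaces}, preprint, arXiv:2612.05891.

\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. 358 (2006), 5083--5117.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge University Press, 2009.

\bibitem{Bernal} L. Bernal-Gonz\'alez, \emph{Hypercyclic subspaces in Fr\'echet spaces}, Proc. Amer. Math. Soc. 134 (2006), 1955--1961.

\bibitem{BC} J. B\`es and J. A. Conejero, \emph{Hypercyclic subspaces in omega}, J. Math. Anal. Appl. 316 (2006), 16--23.

\bibitem{BB} J. Bonet and P. Bonet, \emph{A non-normable Fr\'echet space on which every operator is a scalar plus a bounded operator}, preprint, arXiv:2612.43947.

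\bibitem{BMP} J. Bonet, F. Mart\'inez-Gim\'enez and A. Peris, \emph{Universal and chaotic multipliers on spaces of operators}, J. Math. Anal. Appl. 297 (2004), 599--611.

\bibitem{BP} J. Bonet and A. Peris, \emph{Hypercyclic operators on non-normable Fr\'echet spaces}, J. Funct. Anal. 159 (1998), 587--595.

\bibitem{Chan} K. C. Chan, \emph{Hypercyclicity of the operator algebra for a separable Hilbert space}, J. Operator Theory 42 (1999), 231--244.

\bibitem{DFGP} M. de la Rosa, L. Frerick, S. Grivaux and A. Peris, \emph{Frequent hypercyclicity, chaos, and unconditional Schauder decompositions}, Israel J. Math. 190 (2012), 389--399.

\bibitem{GoP} M. Goli\'nski and A. Przestacki, \emph{The invariant subspace problem for the space of smooth functions on the real line}, J. Math. Anal. Appl. 482 (2020); arXiv:1905.10213.

\bibitem{GLM} M. Gonz\'alez, F. Le\'on-Saavedra and A. Montes-Rodr\'iguez, \emph{Semi-Fredholm theory: hypercyclic and supercyclic subspaces}, Proc. London Math. Soc. (3) 81 (2000), 169--189.

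\bibitem{Grivaux} S. Grivaux, \emph{Construction of operators with prescribed behaviour}, Arch. Math. (Basel) 81 (2003), 291--299.

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear chaos}, Springer, London, 2011.

\bibitem{LM} F. Le\'on-Saavedra and A. Montes-Rodr\'iguez, \emph{Linear structure of hypercyclic vectors}, J. Funct. Anal. 148 (1997), 524--545.

\bibitem{Menet} Q. Menet, \emph{Hypercyclic subspaces on Fr\'echet spaces without continuous norm}, Integral Equations Operator Theory 77 (2013), 489--520; arXiv:1302.6447, whose numbering we follow.

\bibitem{Menet18} Q. Menet, \emph{Invariant subspaces for non-normable Fr\'echet spaces}, Adv. Math. 339 (2018); arXiv:1709.09933.

\bibitem{Menet21} Q. Menet, \emph{Invariant subspaces for Fr\'echet spaces without continuous norm}, Proc. Amer. Math. Soc. 149 (2021); arXiv:2007.02672.

\bibitem{PB} P. P\'erez Carreras and J. Bonet, \emph{Barrelled locally convex spaces}, North-Holland, Amsterdam, 1987.

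\bibitem{Petersson} H. Petersson, \emph{Hypercyclic subspaces for Fr\'echet space operators}, J. Math. Anal. Appl. 319 (2006), 764--782.

\bibitem{Read} C. J. Read, \emph{The invariant subspace problem for a class of Banach spaces, 2: hypercyclic operators}, Israel J. Math. 63 (1988), 1--40.

\bibitem{Shkarin} S. Shkarin, \emph{On the spectrum of frequently hypercyclic operators}, Proc. Amer. Math. Soc. 137 (2009), 123--134.

\end{thebibliography}

\end{document}
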